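\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[The tensor product problem for Lie superalgebras]{Hook partitions and the tensor product problem for general linear Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the positivity of a Littlewood--Richardson coefficient can be decided in deterministic polynomial time when the partitions are given by their Frobenius coordinates in binary, so that the numbers of rows and of columns may both be exponential. It follows that the tensor product problem for polynomial $\gl_{m|n}$-modules is solvable in time polynomial in $m$, $n$ and the bit length of the highest weights. The algorithm also recognizes multiplicity one and allows any number of factors. It applies to the infinite-dimensional unitarizable modules in tensor powers of a Fock space, and it decides the positivity of Newell--Littlewood numbers in Frobenius coordinates.
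\end{abstract}

\maketitle

\section{Introduction}

The tensor product problem asks whether a given irreducible module occurs in a tensor product of given irreducible modules. For $\gl_N$, De Loera and McAllister \cite{DM} and Mulmuley, Narayanan and Sohoni \cite{MNS} solved it in time polynomial in $N$ and the bit length of the highest weights, using the saturation theorem of Knutson and Tao \cite{KT1} and linear programming. B\"urgisser and Ikenmeyer \cite{BI} later gave an algorithm based on flows. Conjugation of partitions preserves Littlewood--Richardson coefficients, so these algorithms are efficient when the partitions have few rows or few columns.

The multiplicities for polynomial modules over the Lie superalgebra $\gl_{m|n}$ are also Littlewood--Richardson coefficients \cite{BR,Se}. Here a highest weight records $m$ rows and $n$ columns of a hook partition. When it is written in binary, the partition may have exponentially many rows and exponentially many columns, and the above algorithms take exponential time. The argument by saturation does not carry over, because the triples of highest weights with nonzero multiplicity are not even closed under dilation (Example \ref{ex:dilation}). To our knowledge, no polynomial time algorithm was known for $\gl_{m|n}$ with $m$ and $n$ part of the input.

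In this paper we give such an algorithm (Corollary \ref{cor:super}). More generally, we consider weights of $GL_N$, with $N$ in binary, all but $d$ of whose entries lie in $[-d,d]$. We decide whether a tensor product multiplicity, or a branching multiplicity to a Levi subgroup, is $0$, $1$ or at least $2$, in time polynomial in $d$ and the bit length (Theorem \ref{thm:main}). By Howe duality this covers a family of infinite-dimensional unitarizable modules at levels given in binary (Corollary \ref{cor:unitary}). Together with a theorem of Min \cite{Min}, it also covers the stable tensor product multiplicities of orthogonal and symplectic groups (Corollary \ref{cor:NL}).

The algorithm solves two linear programs. The first involves only the few large entries, and its variables are the positions of the lines of a small honeycomb. Its solution determines a set $S$ of polynomially many integers. In the second, the lines are fixed at the positions in $S$ and the variables are their multiplicities, which are allowed to be real. A solution of the second program gives a nonzero coefficient by saturation for the conjugate partitions. The main point is the converse: nothing is lost by using only the positions in $S$ (Theorem \ref{thm:support}).

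Honeycombs as weighted diagrams come from \cite{KT1}, and the use of real multiplicities on a fixed lattice is familiar from \cite{BCDLT}. The proof of Theorem \ref{thm:support} depends on the augmenting path theorem of \cite{BI}, which we apply to hives of exponential size without constructing them. What is new is the separation of a triple into two almost independent parts, and the resulting polynomial bound on the support.

We do not treat arbitrary partitions given by their distinct parts and multiplicities in binary, for which the Durfee square may be exponentially large. Nor do we settle the tensor product problem for symplectic groups outside the stable range (see \cite{MN,PR}).

The paper is organized as follows. Section \ref{sec:hives} collects the results on hives that we use. In Section \ref{sec:pot} we define potentials and the second linear program. In Section \ref{sec:split} we introduce splittings and state Theorem \ref{thm:support}. In Section \ref{sec:super} we construct splittings, and prove the main theorem and its consequences. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:support}.

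\section{Hives and tensor product multiplicities}\label{sec:hives}

\subsection{Notations}
A \emph{weight of rank $N$} is a weakly decreasing sequence of $N$ real numbers. A \emph{triple} $\beta=(\lambda,\mu,\nu)$ consists of three weights of the same rank. It is \emph{integral} if all its entries are integers. We use the following notations:
\begin{itemize}
\item[$\cdot$] $V_\lambda$ : the irreducible rational $GL_N$-module with highest weight $\lambda$,
\item[$\cdot$] $c(\beta)$ : the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$,
\item[$\cdot$] $|\lambda|$ : the sum of the entries of $\lambda$, and $|\beta|=|\lambda|+|\mu|+|\nu|$,
\item[$\cdot$] $\beta'\le\beta$ : entrywise comparison of triples of the same rank,
\item[$\cdot$] $\beta\cup\gamma$ : the triple obtained by merging and sorting corresponding weights,
\item[$\cdot$] $\beta^{[K]}$ : the union of $K$ copies of $\beta$,
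\item[$\cdot$] $t_+=\max\{t,0\}$, and $X^\pm=\{\,x+x',\,x-x'\mid x,x'\in X\,\}$ for $X\subset\R$.
\end{itemize}
Sums and multiples of triples are taken entrywise. For $L\in\Z$, the \emph{shift} $(\lambda+L,\mu+L,\nu+2L)$ has the same multiplicity as $\beta$. For partitions, $c(\beta)$ is the Littlewood--Richardson coefficient $c^\nu_{\lambda\mu}$. We freely use that rational linear programs can be solved in deterministic polynomial time \cite{Sch}.

\subsection{Hives}
Let $T_N=\{\,(x,y)\in\R^2\mid 0\le y\le x\le N\,\}$. The lines on which $x$, $y$ or $x-y$ is an integer cut $T_N$ into small triangles, whose edges are the translates of
\[
e_1=(1,0),\qquad e_2=(0,1),\qquad e_3=(1,1).
\]
A \emph{hive of rank $N$} is a concave function $h:T_N\to\R$ which is affine on each small triangle and satisfies $h(0,0)=0$. The \emph{slope} of an edge $[p,p+e_r]$ is $h(p+e_r)-h(p)$. The hive is \emph{integral} (resp. \emph{rational}) if all its slopes are. Its \emph{boundary} $\partial h=(\lambda,\mu,\nu)$ is given by
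\begin{gather*}
\lambda_i=h(i,0)-h(i-1,0),\qquad \mu_i=h(N,i)-h(N,i-1),\\
\nu_i=h(i,i)-h(i-1,i-1),
\end{gather*}
so that $|\lambda|+|\mu|=|\nu|$.

Concavity amounts to one linear inequality for each interior edge. These inequalities say that the slopes along neighbouring parallel lines interlace. Hence every slope lies between the smallest and the largest entry of $\partial h$. Hives of rank $N$ form a rational polyhedral cone, and adding $L(x+y)$ to a hive shifts its boundary.

\begin{thm}[\cite{Kl,KT1,KT2,KTW}]\label{thm:KT}
Let $\beta=(\lambda,\mu,\nu)$ be a triple and $K$ a positive integer.
\begin{itemize}
\item[(1)] There is a hive with boundary $\beta$ if and only if there are Hermitian matrices $A,B,C$ with spectra $\lambda,\mu,\nu$ such that $A+B=C$.
\item[(2)] If $\beta$ is integral, then $c(\beta)$ is the number of integral hives with boundary $\beta$.
\item[(3)] If $\beta$ is integral and $c(K\beta)>0$, then $c(\beta)>0$.
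\item[(4)] If $\beta$ is integral and $c(\beta)=1$, then $c(K\beta)=1$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:conj}
Let $\beta$ be integral. If $c(\beta^{[K]})>0$, then $c(\beta)>0$. If $c(\beta)=1$, then $c(\beta^{[K]})=1$.
\end{cor}
\begin{proof}
After a shift, $\beta$ consists of partitions. Repeating each part of a partition $K$ times multiplies its conjugate by $K$. Since conjugation preserves Littlewood--Richardson coefficients, the claims follow from Theorem \ref{thm:KT}(3) and (4).
\end{proof}

\subsection{Augmentation}
We need the following results of B\"urgisser and Ikenmeyer.

\begin{thm}[{\cite[Sections 3 and 4]{BI}}]\label{thm:BI}
Let $\beta$ be an integral triple with nonnegative entries and $c(\beta)>0$.
\begin{itemize}
\item[(1)] Let $f$ be an integral hive with $0\le\partial f\le\beta$ and $\partial f\ne\beta$. Then there is an integral hive $f'$ with $0\le\partial f'\le\beta$ and $|\partial f'|=|\partial f|+2$, whose slopes differ from the corresponding slopes of $f$ by at most $2$.
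\item[(2)] Let $f$ be an integral hive with $\partial f=\beta$. If $c(\beta)\ge2$, then there is an integral hive $f'\ne f$ with $\partial f'=\beta$, whose slopes differ from the corresponding slopes of $f$ by at most $2$.
\end{itemize}
\end{thm}

\begin{rem}
In the language of \cite{BI}, $f$ is an integral bounded hive flow, and its slopes are the throughputs up to sign. Part (1) is one iteration of their Algorithm 1. Since $f$ does not have maximal overall throughput, its residual digraph contains an $s$--$t$ turnpath. By their Shortest Path Theorem, augmenting along a shortest one gives an integral bounded hive flow with overall throughput larger by one. A turnpath uses each turn at most once, and in a small triangle two turns start and two turns end at a given edge. This gives the bound $2$. Part (2) is contained in their Connectedness Theorem, by which the integral hives with boundary $\beta$ are connected under adding flows along cycles.
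\end{rem}

\section{Potentials}\label{sec:pot}

\subsection{Legendre transforms of hives}
We write $w=(a,b)$ for a point of the dual plane, and put $\ell_r(w)=w\cdot e_r$. Thus $\ell_1=a$, $\ell_2=b$ and $\ell_3=a+b$. For a finite set $X\subset\R$, the lines $\ell_r=x$ with $1\le r\le 3$ and $x\in X$ cut the plane into $O(|X|^2)$ convex polygons, which we call the \emph{$X$-regions}.

\begin{df}\label{def:pot}
Let $\beta=(\lambda,\mu,\nu)$ be a triple of rank $N$. An \emph{$X$-potential of type $\beta$} is a convex function $\Phi:\R^2\to\R$ which is affine on each $X$-region and satisfies, for some $R>0$,
\begin{itemize}
\item[(P1)] $\Phi(a,b)=\sum_i(\lambda_i-a)_+$ whenever $b\ge R$,
\item[(P2)] $\Phi(a,b)=|\lambda|-Na+\sum_i(\mu_i-b)_+$ whenever $a\le -R$,
\item[(P3)] $\Phi(a,b)=\sum_i(\nu_i-a-b)_+$ whenever $a\ge R$.
\end{itemize}
We denote the set of these functions by $\cP(\beta,X)$. The \emph{gradients} of $\Phi$ are its gradients on the $X$-regions.
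\end{df}

It is immediate from the definition that
\begin{equation}\label{eq:add}
\cP(\beta,X)+\cP(\gamma,X)\subset\cP(\beta\cup\gamma,X).
\end{equation}
For a hive $h$ of rank $N$, put $\Phi_h(w)=\max_{p\in T_N}\,(h(p)-w\cdot p)$.

\begin{ex}
The hive of rank one with boundary $(u,v,u+v)$ has
\[
\Phi_h(a,b)=\max\{\,0,\ u-a,\ u+v-a-b\,\}.
\]
This function bends along three rays starting at $(u,v)$. In general, $\Phi_h$ bends along the honeycomb of $h$, and the jumps of its gradient are the multiplicities of the edges.
\end{ex}

\begin{lem}\label{lem:dual}
Let $X\subset\R$ be a finite set containing $0$.
\begin{itemize}
\item[(1)] If $h$ is a hive with slopes in $X$, then $\Phi_h$ belongs to $\cP(\partial h,X)$ and has integral gradients.
\item[(2)] If $\Phi\in\cP(\beta,X)$ has integral gradients, then $\Phi=\Phi_h$ for a unique hive $h$. It has boundary $\beta$, and its slopes lie in $X^\pm$.
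\end{itemize}
\end{lem}
\begin{proof}
(1) The maximum defining $\Phi_h(w)$ is attained at a lattice point, so $\Phi_h$ is convex and piecewise affine with integral gradients. If $\Phi_h$ is not differentiable at $w$, then the set of maximizers is a nontrivial face of the subdivision of $T_N$ defined by $h$. It contains an edge $[p,p+e_r]$, whose slope is then $\ell_r(w)$. Hence $\Phi_h$ is affine on the $X$-regions.

If $b\ge\max X$, then $h(p)-w\cdot p$ does not increase in the direction $e_2$. So the maximum is attained on the side $y=0$, which gives (P1). Similarly, it is attained on $x=N$ if $a\le\min X$, and on $x=y$ if $a\ge\max X$. This gives (P2) and (P3).

(2) Put $h(p)=\inf_w(\Phi(w)+w\cdot p)$. A convex function on a line which is eventually constant is nonincreasing. Hence, by (P1)--(P3), the three functions
\[
\Phi(a,b+t),\qquad \Phi(a-t,b)+N(a-t),\qquad \Phi(a+t,b-t)
\]
are nonincreasing in $t$. This says that the negatives of the gradients of $\Phi$ lie in $T_N$. They include the three corners of $T_N$ by (P1) and (P2). Therefore $h$ is a concave piecewise affine function whose domain is $T_N$, and $\Phi_h=\Phi$ by Legendre duality.

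The same monotonicity shows that on each side of $T_N$ the infimum can be computed from the corresponding formula in Definition \ref{def:pot}. For example,
\[
h(k,0)=\inf_a\Big(\sum_i(\lambda_i-a)_++ka\Big)=\lambda_1+\cdots+\lambda_k .
\]
So $h$ has the boundary values prescribed by $\beta$.

A maximal polygon on which $h$ is affine is the negative of the subdifferential of $\Phi$ at a point $w$ where two nonparallel lines $\ell_r=x$ with $x\in X$ meet. The gradient of $h$ on this polygon is $w$. Its vertices are integral and its sides are parallel to $e_1,e_2,e_3$, so it is a union of small triangles. Thus $h$ is a hive. Two of the numbers $\ell_1(w),\ell_2(w),\ell_3(w)$ lie in $X$, and the third is their sum or difference. Hence all slopes lie in $X^\pm$. Uniqueness follows from Legendre duality.
\end{proof}

\subsection{A linear program}
Let $\beta$ be integral, and let $S\subset\Z$ be a finite set containing $0$ and all entries of $\beta$. Describe $\Phi$ by the three coefficients of an affine function on each $S$-region. Continuity and convexity across the edges of the regions are linear conditions on these coefficients.

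The right side of each of (P1)--(P3) is affine on every $S$-region. So (P1) prescribes $\Phi$ on the regions on which $b$ is unbounded above, and similarly for (P2) and (P3). Hence $\cP(\beta,S)$ is a rational polyhedron with $O(|S|^2)$ variables and constraints. It can be written down in polynomial time from $S$ and the multiplicities, in binary, with which the elements of $S$ occur in $\lambda,\mu,\nu$.

Let $S^*$ be the set of integers at distance at most $2$ from $S^\pm$.

\begin{prop}\label{prop:sound}
Suppose that $\cP(\beta,S)$ is nonempty. Then $c(\beta)>0$. Moreover, $c(\beta)=1$ if and only if $\cP(\beta,S^*)$ consists of a single potential and this potential has integral gradients.
\end{prop}
\begin{proof}
Choose a rational point $\Phi$ of $\cP(\beta,S)$, and $K\geq 1$ such that $K\Phi$ has integral gradients. By \eqref{eq:add} and Lemma \ref{lem:dual}(2), $K\Phi$ is the potential of an integral hive with boundary $\beta^{[K]}$. So $c(\beta^{[K]})>0$, and $c(\beta)>0$ by Corollary \ref{cor:conj}.

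Suppose that $c(\beta)=1$, and let $h$ be the integral hive with boundary $\beta$. Let $\Phi$ be any rational point of $\cP(\beta,S^*)$. For a suitable $K$, both $K\Phi$ and $K\Phi_h$ are potentials of integral hives with boundary $\beta^{[K]}$. They coincide by Corollary \ref{cor:conj}. So $\Phi_h$ is the only rational point of the nonempty rational polyhedron $\cP(\beta,S^*)$, and hence its only point.

Conversely, suppose that $\cP(\beta,S^*)=\{\Phi\}$, where $\Phi$ has integral gradients. Since $\cP(\beta,S)$ is a nonempty subset, it contains $\Phi$. Thus $\Phi=\Phi_h$ for an integral hive $h$ with slopes in $S^\pm$. If $c(\beta)\ge2$, then Theorem \ref{thm:BI}(2), applied after a shift, gives another integral hive with boundary $\beta$ and slopes in $S^*$. Its potential is a second point of $\cP(\beta,S^*)$, which is a contradiction.
\end{proof}

\section{Splittings}\label{sec:split}

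\subsection{Approximate hives}
To prove a converse of Proposition \ref{prop:sound} for a small set $S$, we compare $\beta$ with a sum of two simpler triples.

\begin{df}
A \emph{$D$-approximate hive} for an integral triple $\beta$ is a rational hive $f$ such that $\partial f\le\beta$ and $|\beta|-|\partial f|\le D$.
\end{df}

For an integer $D$, these conditions define a rational polyhedron. So if a real hive satisfies them, then a rational one does. We do not assume here that $|\lambda|+|\mu|=|\nu|$.

\begin{df}\label{def:split}
A \emph{splitting} of an integral triple $\beta$ consists of an integer $D\ge1$ and a decomposition into integral triples
\[
\beta=\beta^\flat+\beta^\sharp,\qquad
\beta^\sharp=\gamma\cup\varepsilon_1^{[k_1]}\cup\cdots\cup\varepsilon_t^{[k_t]}\qquad(k_i\ge0),
\]
such that
\begin{itemize}
\item[(S1)] the entries of $\beta^\flat$ lie in $[-D,D]$,
\item[(S2)] each $\varepsilon_i=(u_i,v_i,u_i+v_i)$ has rank one,
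\item[(S3)] if $c(\beta)>0$, then $\beta^\flat$ and $\gamma$ both have $D$-approximate hives.
\end{itemize}
The \emph{size} of the splitting is $D+t+\operatorname{rank}\gamma$.
\end{df}

\subsection{The support of a potential}
Fix a splitting of $\beta$, and let $g$ be a $D$-approximate hive for $\gamma$. Let $X_g$ be the set consisting of $0$, the slopes of $g$, and the entries of $\varepsilon_1,\dots,\varepsilon_t$. Let $S_g$ be the set consisting of the entries of $\beta$ and all integers at distance at most $4D+1$ from $X_g^\pm$.

The following theorem is proved in Section \ref{sec:proof}. Note that $g$ is arbitrary in it.

\begin{thm}\label{thm:support}
If $c(\beta)>0$, then $\cP(\beta,S_g)$ is nonempty.
\end{thm}

\begin{cor}\label{cor:alg}
Let $\beta$ be given by its distinct entries and their multiplicities in binary, together with a splitting. Then one can decide whether $c(\beta)$ is $0$, $1$ or at least $2$, in time polynomial in the size of the splitting and the bit length of the data.
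\end{cor}
\begin{proof}
Look for a $D$-approximate hive $g$ for $\gamma$ by linear programming. If there is none, then $c(\beta)=0$ by (S3). Otherwise compute $S_g$. Since $g$ has $O((\operatorname{rank}\gamma)^2)$ edges, $S_g$ and $S_g^*$ have polynomially many elements, each of polynomial bit length.

By Proposition \ref{prop:sound} and Theorem \ref{thm:support}, we have $c(\beta)>0$ if and only if $\cP(\beta,S_g)\ne\emptyset$. In that case, maximize and minimize each variable on $\cP(\beta,S_g^*)$. This decides whether the polyhedron is a single point with integral gradients, and so whether $c(\beta)=1$.
\end{proof}

\section{The tensor product problem for $\gl_{m|n}$}\label{sec:super}

\subsection{Bounded weights}
Let $d\ge1$. An integral weight $\lambda$ is \emph{$d$-bounded} if at most $d$ of its entries lie outside $[-d,d]$. Its \emph{compressed form} is the list of these entries together with the multiplicity of each integer in $[-d,d]$, all in binary. The rank may be exponential in the length of this description.

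Put $\phi(x)=\max\{-d,\min\{x,d\}\}$, $\lambda^\flat=(\phi(\lambda_i))_i$ and $\lambda^\sharp=\lambda-\lambda^\flat$. Both are weights, and $\lambda^\sharp$ has at most $d$ nonzero entries. If $A$ is Hermitian with spectrum $\lambda$, then $A^\flat=\phi(A)$ and $A^\sharp=A-A^\flat$ have spectra $\lambda^\flat$ and $\lambda^\sharp$. In particular,
\begin{equation}\label{eq:flat}
\|A^\flat\|\le d,\qquad \operatorname{rank}A^\sharp\le d .
\end{equation}
We write $E=E_+-E_-$ for the decomposition of a Hermitian matrix into its positive and negative parts. Recall that subtracting a positive semidefinite matrix does not increase any of the ordered eigenvalues.

\begin{prop}\label{prop:tensor}
A triple $\beta=(\lambda,\mu,\nu)$ of $d$-bounded weights has a splitting of size $O(d^2)$, which is computable in polynomial time from the compressed forms.
\end{prop}
\begin{proof}
Let $N$ be the rank, and put $M=\min\{N,3d\}$ and $D=9d^2$. Let $\beta^\flat=(\lambda^\flat,\mu^\flat,\nu^\flat)$ and $\beta^\sharp=(\lambda^\sharp,\mu^\sharp,\nu^\sharp)$. Deleting $N-M$ zeros from each weight in $\beta^\sharp$ gives a triple $\gamma$ of rank $M$ with $\beta^\sharp=\gamma\cup(0,0,0)^{[N-M]}$. Conditions (S1) and (S2) are clear.

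Suppose that $c(\beta)>0$, and choose Hermitian matrices $A+B=C$ with spectra $\lambda,\mu,\nu$. Put
\[
E=A^\sharp+B^\sharp-C^\sharp=C^\flat-A^\flat-B^\flat .
\]
By \eqref{eq:flat}, the first expression gives $\operatorname{rank}E\le3d$, and the second gives $\|E\|\le3d$. Hence $\tr E_++\tr E_-\le D$. We have
\[
(A^\flat-E_-)+B^\flat=C^\flat-E_+,\qquad
(A^\sharp-E_+)+B^\sharp=C^\sharp-E_- .
\]
By Theorem \ref{thm:KT}(1), the first identity gives a $D$-approximate hive for $\beta^\flat$.

Let $U$ be a subspace of dimension $M$ containing the images of $A^\sharp,B^\sharp,C^\sharp$. It also contains the images of $E_\pm$. The restrictions of $A^\sharp,B^\sharp,C^\sharp$ to $U$ have spectra $\gamma$. So the second identity, restricted to $U$, gives a $D$-approximate hive for $\gamma$. This proves (S3).
\end{proof}

\subsection{Branching to a Levi subgroup}
Let $N=N_1+\cdots+N_s$ with $s\ge2$ and $N_i\geq 1$. Let $\lambda^i$ be a weight of rank $N_i$ for $1\le i\le s$, and let $\nu$ be a weight of rank $N$. For integral weights, let $b(\lambda^\bullet;\nu)$ be the multiplicity of $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^s}$ in the restriction of $V_\nu$ to $GL_{N_1}\times\cdots\times GL_{N_s}$. We say that $(\lambda^\bullet;\nu)$ is \emph{realizable} if some Hermitian matrix with spectrum $\nu$ has diagonal blocks with spectra $\lambda^1,\dots,\lambda^s$.

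Suppose that all entries of these weights lie in $[-W/2,W/2]$. Let $\theta$ be the weight whose $i$th block consists of $N_i$ entries equal to $(s-i)W$, and put
\[
\beta_W(\lambda^\bullet;\nu)=\big(\theta,\ \nu,\ \theta+(\lambda^1,\dots,\lambda^s)\big).
\]
This is a triple of rank $N$, and it depends linearly on $(\lambda^\bullet,\nu,W)$. The next lemma is a standard consequence of Theorem \ref{thm:KT}.

\begin{lem}\label{lem:levi}
\mbox{}
\begin{itemize}
\item[(1)] If the weights are integral and $W$ is an even integer, then $b(\lambda^\bullet;\nu)=c(\beta_W(\lambda^\bullet;\nu))$. If this number is positive, then $(\lambda^\bullet;\nu)$ is realizable.
\item[(2)] If $(\lambda^\bullet;\nu)$ is realizable, then $\beta_W(\lambda^\bullet;\nu)$ is the boundary of a hive.
\end{itemize}
\end{lem}
\begin{proof}
Add $W/2$ to all entries of $\lambda^\bullet$ and $\nu$, so that they lie in $[0,W]$. This affects none of the assertions. In the integral case, the skew diagram $(\theta+(\lambda^1,\dots,\lambda^s))/\theta$ consists of $\lambda^1,\dots,\lambda^s$ placed in disjoint rows and columns. So both numbers in (1) are the coefficient of $s_\nu$ in the product of Schur functions $s_{\lambda^1}\cdots s_{\lambda^s}$.

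Let $G=(G_1|\cdots|G_s)$ be a square matrix with blocks of $N_1,\dots,N_s$ columns. Then $G^*G$ has diagonal blocks $G_i^*G_i$, and it has the same spectrum as $GG^*=\sum_iG_iG_i^*$. Hence $(\lambda^\bullet;\nu)$ is realizable if and only if $\nu$ is the spectrum of a sum of matrices whose spectra are the $\lambda^i$ padded with zeros. By Theorem \ref{thm:KT}(1), this means that there is a chain of $s-1$ hives, one for each successive partial sum. The integral chains are counted by $b(\lambda^\bullet;\nu)$. This proves (1).

The data $(\lambda^\bullet,\nu,W)$ which admit a chain form a rational polyhedral cone. A suitable multiple of any rational point of this cone admits an integral chain and has $W$ even. So (2) holds at rational points by (1). It then holds everywhere, because the boundaries of hives form a closed cone.
\end{proof}

\begin{prop}\label{prop:levi}
Let $\lambda^1,\dots,\lambda^s,\nu$ be $d$-bounded. From their compressed forms one can compute in polynomial time an even integer $W$ and a splitting of $\beta_W(\lambda^\bullet;\nu)$ of size $O(s^2d^2)$.
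\end{prop}
\begin{proof}
Let $H$ be the largest absolute value of an entry, and put
\begin{gather*}
D_0=4sd^2,\qquad W^\flat=2(d+D_0),\qquad W^\sharp=2(H+D_0),\\
W=W^\flat+W^\sharp,\qquad D=sW^\flat .
\end{gather*}
Let $\beta^\flat$ be the triple $\beta_{W^\flat}$ formed from the weights $(\lambda^i)^\flat$ and $\nu^\flat$. Let $\beta^\sharp$ be the triple $\beta_{W^\sharp}$ formed from $(\lambda^i)^\sharp$ and $\nu^\sharp$. Their sum is $\beta_W(\lambda^\bullet;\nu)$, and (S1) holds.

Put $M_i=\min\{N_i,2d\}$ and $k_i=N_i-M_i$. Delete $k_i$ zeros from $(\lambda^i)^\sharp$ and $\sum_ik_i$ zeros from $\nu^\sharp$. Let $\gamma$ be the triple $\beta_{W^\sharp}$ formed from the resulting weights. Then
\[
\beta^\sharp=\gamma\cup\varepsilon_1^{[k_1]}\cup\cdots\cup\varepsilon_s^{[k_s]},\qquad
\varepsilon_i=\big((s-i)W^\sharp,\,0,\,(s-i)W^\sharp\big),
\]
so (S2) holds.

Suppose that $b(\lambda^\bullet;\nu)>0$. By Lemma \ref{lem:levi}(1), there is a Hermitian matrix $C$ with spectrum $\nu$ whose diagonal blocks $A_i$ have spectra $\lambda^i$. Put
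\[
E_i=(C^\sharp)_{ii}-A_i^\sharp=A_i^\flat-(C^\flat)_{ii},
\]
where the subscript $ii$ denotes the $i$th diagonal block. By \eqref{eq:flat}, $E_i$ has rank and norm at most $2d$. Therefore $\sum_i(\tr E_{i,+}+\tr E_{i,-})\le D_0$. Moreover,
\begin{align*}
C^\flat-\textstyle\bigoplus_iE_{i,-}&\quad\text{has diagonal blocks}\quad A_i^\flat-E_{i,+},\\
C^\sharp-\textstyle\bigoplus_iE_{i,+}&\quad\text{has diagonal blocks}\quad A_i^\sharp-E_{i,-}.
\end{align*}
Choose $U_i\subset\C^{N_i}$ of dimension $M_i$ containing the image of $A_i^\sharp$ and the projection to $\C^{N_i}$ of the image of $C^\sharp$. All matrices in the second line are supported on $\bigoplus_iU_i$, and we restrict them to this subspace.

In each line we obtain realizable data by lowering the original spectra by a total of at most $D_0$. Their entries lie in $[-W^\flat/2,W^\flat/2]$ and $[-W^\sharp/2,W^\sharp/2]$, respectively. By Lemma \ref{lem:levi}(2), the triples $\beta^\flat$ and $\gamma$ have $D_0$-approximate hives. Since $D_0\le D$, this proves (S3).
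\end{proof}

\subsection{Main result}
Combining Corollary \ref{cor:alg} with Propositions \ref{prop:tensor} and \ref{prop:levi} and Lemma \ref{lem:levi}(1), we obtain our main theorem.

\begin{thm}\label{thm:main}
For $d$-bounded weights given in compressed form, there is a deterministic algorithm which decides whether $c(\lambda,\mu,\nu)$ is $0$, $1$ or at least $2$, in time polynomial in $d$ and the bit length of the input. The same holds for $b(\lambda^1,\dots,\lambda^s;\nu)$, in time polynomial in $s$, $d$ and the bit length.
\end{thm}

Let $\lambda$ be a partition with $\lambda_{m+1}\le n$, and let $\lambda'$ be its conjugate. The corresponding irreducible polynomial $\gl_{m|n}$-module $L_{m|n}(\lambda)$ has highest weight
\[
\big(\lambda_1,\dots,\lambda_m\,\big|\,(\lambda'_1-m)_+,\dots,(\lambda'_n-m)_+\big).
\]
Tensor products of these modules are completely reducible. If $\nu_{m+1}\le n$, then the multiplicity of $L_{m|n}(\nu)$ in $L_{m|n}(\lambda^1)\otimes\cdots\otimes L_{m|n}(\lambda^s)$ is the coefficient of $s_\nu$ in $s_{\lambda^1}\cdots s_{\lambda^s}$ \cite{BR,Se}.

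\begin{cor}\label{cor:super}
Given $m$, $n$ and highest weights in binary, one can decide in deterministic polynomial time whether $L_{m|n}(\nu)$ occurs in $L_{m|n}(\lambda^1)\otimes\cdots\otimes L_{m|n}(\lambda^s)$, and whether it occurs exactly once. The same holds for the coefficient of $s_\nu$ in $s_{\lambda^1}\cdots s_{\lambda^s}$, when the partitions are given by their Frobenius coordinates in binary.
\end{cor}
\begin{proof}
Let $N_0\geq 1$ be at least the length of each partition. Pad the $\lambda^i$ with zeros to rank $N_0$, and $\nu$ to rank $sN_0$. The coefficient in question is then $b(\lambda^\bullet;\nu)$.

The weights are $d$-bounded for $d=\max\{m,n\}$. For $1\le j\le n$, the number of parts equal to $j$ among $\lambda_{m+1},\lambda_{m+2},\dots$ is $(\lambda'_j-m)_+-(\lambda'_{j+1}-m)_+$, where the second term vanishes for $j=n$. So the compressed forms are obtained from the highest weights in polynomial time, and Theorem \ref{thm:main} applies. For Frobenius coordinates, take $m=n$ to be the largest side of a Durfee square.
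\end{proof}

\begin{ex}\label{ex:dilation}
For $\gl_{1|1}$, the module with highest weight $(1|1)$ occurs in the tensor square of the module with highest weight $(1|0)$, since $s_{(1,1)}$ occurs in $s_{(1)}^2$. After doubling the highest weights this fails, since $s_{(2,1,1)}$ does not occur in $s_{(2)}^2$. So nonvanishing is not described by a cone in the coordinates of the highest weights.
\end{ex}

Next let $\mathfrak g=\gl_{m+p|n+q}$. Cheng, Lam and Zhang \cite{CLZ} decomposed the tensor powers of a Fock space $\mathcal F$ of $\mathfrak g$ as $GL_\ell\times\mathfrak g$-modules:
\begin{equation}\label{eq:howe}
\mathcal F^{\otimes\ell}\cong\bigoplus_\lambda V_\lambda\otimes W(\lambda,\ell).
\end{equation}
Here $\lambda$ runs over the integral weights of rank $\ell$ with at most $m$ entries greater than $n$ and at most $p$ entries less than $-q$. The $W(\lambda,\ell)$ are pairwise nonisomorphic irreducible unitarizable highest weight modules, infinite-dimensional in general. Each such $\lambda$ is $(m+n+p+q)$-bounded, and we specify $W(\lambda,\ell)$ by the compressed form of $\lambda$.

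\begin{cor}\label{cor:unitary}
One can decide whether $W(\nu,\ell_1+\cdots+\ell_s)$ occurs in $W(\lambda^1,\ell_1)\otimes\cdots\otimes W(\lambda^s,\ell_s)$, and whether it occurs exactly once, in deterministic time polynomial in $m+n+p+q$, $s$ and the bit length of the weights and levels.
\end{cor}
\begin{proof}
Apply \eqref{eq:howe} to both sides of $\mathcal F^{\otimes(\ell_1+\cdots+\ell_s)}=\mathcal F^{\otimes\ell_1}\otimes\cdots\otimes\mathcal F^{\otimes\ell_s}$, and compare the isotypic components for $GL_{\ell_1}\times\cdots\times GL_{\ell_s}$. The multiplicity is $b(\lambda^\bullet;\nu)$.
\end{proof}

Finally, the Newell--Littlewood number of three partitions is
\[
\mathrm{NL}(\lambda,\mu,\nu)=\sum_{\xi,\eta,\zeta}c^\lambda_{\xi\eta}\,c^\mu_{\eta\zeta}\,c^\nu_{\zeta\xi}.
\]
It is the tensor product multiplicity for orthogonal and symplectic groups of large rank. Min \cite[Theorem 1.2]{Min} proved that if $|\lambda|+|\mu|+|\nu|$ is even and $\mathrm{NL}(K\lambda,K\mu,K\nu)>0$ for some $K\geq 1$, then $\mathrm{NL}(\lambda,\mu,\nu)>0$. The comparison with $GL_N$ in the next proof is known (cf. \cite{GORY}).

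\begin{cor}\label{cor:NL}
The positivity of $\mathrm{NL}(\lambda,\mu,\nu)$ can be decided in deterministic polynomial time from the Frobenius coordinates in binary.
\end{cor}
\begin{proof}
We may assume that $|\lambda|+|\mu|+|\nu|$ is even, since otherwise the number is zero. Let $N\geq 1$ be at least twice the sum of the lengths of the three partitions. Let $\widetilde\lambda=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\lambda_2,-\lambda_1)$ have rank $N$, and define $\widetilde\mu$ and $\widetilde\nu$ likewise. By Koike's formula \cite{Ko},
\[
c(\widetilde\lambda,\widetilde\mu,\widetilde\nu)=\sum
c^\lambda_{\xi_1\eta_1}\,c^\mu_{\eta_1\zeta_1}\,c^\nu_{\zeta_1\xi_2}\,
c^\lambda_{\xi_2\eta_2}\,c^\mu_{\eta_2\zeta_2}\,c^\nu_{\zeta_2\xi_1},
\]
where the sum is over six partitions.

If $\mathrm{NL}(\lambda,\mu,\nu)>0$, then a term with $(\xi_1,\eta_1,\zeta_1)=(\xi_2,\eta_2,\zeta_2)$ is positive. Conversely, suppose that some term is positive. Adding hives shows that $(\xi_1+\xi_2,\eta_1+\eta_2,\zeta_1+\zeta_2)$ gives a positive term of $\mathrm{NL}(2\lambda,2\mu,2\nu)$. Then $\mathrm{NL}(\lambda,\mu,\nu)>0$ by Min's theorem.

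If the Durfee squares have sides at most $d$, then $\widetilde\lambda,\widetilde\mu,\widetilde\nu$ are $2d$-bounded. So Theorem \ref{thm:main} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:support}}\label{sec:proof}

We need two lemmas. The first moves an approximate hive to an exact one, with a bound which does not depend on the rank.

\begin{lem}\label{lem:prox}
Let $\beta$ be integral with $c(\beta)>0$, and let $f$ be a $D$-approximate hive for $\beta$. Then there is a rational hive $h$ with $\partial h=\beta$, whose slopes differ from the corresponding slopes of $f$ by at most $D$.
\end{lem}
\begin{proof}
After shifting $f$ and $\beta$ by the same integer, we may assume that $\partial f\ge0$. Choose $K\geq 1$ such that $Kf$ is integral. Then $0\le\partial(Kf)\le K\beta$ and $c(K\beta)>0$.

Starting from $Kf$, apply Theorem \ref{thm:BI}(1) repeatedly. Each step increases the sum of the boundary entries by $2$. So the boundary becomes $K\beta$ after at most $KD/2$ steps. Each slope has then changed by at most $KD$. Dividing by $K$ gives $h$.
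\end{proof}

The second lemma replaces real positions by integral positions, at the cost of real multiplicities.

\begin{lem}\label{lem:smooth}
Let $h$ be a hive with integral boundary $\beta$. Let $S\subset\Z$ be a finite set containing every integer at distance less than $1$ from a slope of $h$. Then $\cP(\beta,S)$ is nonempty.
\end{lem}
\begin{proof}
Put $\Phi=\Phi_h$. The lines $\ell_r=k$ with $1\le r\le 3$ and $k\in\Z$ cut the dual plane into triangles with vertex set $\Z^2$. Let $\Psi$ be the function which agrees with $\Phi$ on $\Z^2$ and is affine on each of these triangles. We show that $\Psi\in\cP(\beta,S)$.

Since $\beta$ is integral, the right sides of (P1)--(P3) are affine on each triangle. Hence $\Psi$ satisfies (P1)--(P3) after increasing $R$.

Consider an edge of the triangulation on the line $\ell_r=k$. Put
\[
(u,v)=
\begin{cases}
\big((1,0),(1,-1)\big), & \text{if $r=1$},\\
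\big((0,1),(-1,1)\big), & \text{if $r=2$},\\
\big((1,0),(0,1)\big), & \text{if $r=3$}.
\end{cases}
\]
Then $\ell_r(u)=\ell_r(v)=1$. Of the other two linear forms, one vanishes on $u$ and the other vanishes on $v$. The edge is $[w+u,w+v]$ for some $w\in\Z^2$ with $\ell_r(w)=k-1$, and the two adjacent triangles have third vertices $w$ and $w+u+v$. Put
\begin{align*}
\delta&=\Phi(w+u+v)-\Phi(w+u)-\Phi(w+v)+\Phi(w)\\
&=\int_0^1\big(\partial_u\Phi(w+\tau u+v)-\partial_u\Phi(w+\tau u)\big)\,d\tau .
\end{align*}
The function $\Psi$ is convex across the edge if $\delta\ge0$, and affine across it if $\delta=0$.

By Lemma \ref{lem:dual}(1) and its proof, $\Phi$ bends only along finitely many lines $\ell_q=x$, where $x$ is a slope of $h$. For all but finitely many $\tau$, the segment from $w+\tau u$ to $w+\tau u+v$ contains no intersection point of two such lines, and meets none of those parallel to $v$. The derivative $\partial_u\Phi$ is well defined on the lines parallel to $u$, and does not change across them.

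So $\partial_u\Phi$ changes along the segment only when it crosses a line $\ell_r=x$. It cannot decrease there, because $\Phi$ is convex and $\ell_r(u),\ell_r(v)>0$. Thus $\delta\ge0$, and $\Psi$ is convex.

Such a crossing requires $|x-k|<1$. Hence $\delta=0$ whenever $k\notin S$, and $\Psi$ is affine on each $S$-region.
\end{proof}

Now fix a splitting of $\beta$ and a $D$-approximate hive $g$ for $\gamma$, and suppose that $c(\beta)>0$.

\smallskip
\emph{Step 1.} Let $g_i$ be the hive of rank one with boundary $\varepsilon_i$. By Lemma \ref{lem:dual}(1) and \eqref{eq:add}, the function
\[
\Phi_g+k_1\Phi_{g_1}+\cdots+k_t\Phi_{g_t}
\]
is an $X_g$-potential with integral gradients. By Lemma \ref{lem:dual}(2), it is the potential of a rational hive $f^\sharp$ with slopes in $X_g^\pm$ and boundary
\[
\partial f^\sharp=\partial g\cup\varepsilon_1^{[k_1]}\cup\cdots\cup\varepsilon_t^{[k_t]} .
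\]
Sorting preserves entrywise inequalities and sums. Therefore $f^\sharp$ is a $D$-approximate hive for $\beta^\sharp$.

\smallskip
\emph{Step 2.} By (S3), there is a $D$-approximate hive $f^\flat$ for $\beta^\flat$. By (S1), the entries of $\partial f^\flat$ lie in $[-2D,D]$, and hence so do all slopes of $f^\flat$. Thus $f=f^\flat+f^\sharp$ is a $2D$-approximate hive for $\beta$, whose slopes lie within $2D$ of $X_g^\pm$.

\smallskip
\emph{Step 3.} By Lemma \ref{lem:prox}, there is a hive $h$ with boundary $\beta$ whose slopes lie within $4D$ of $X_g^\pm$. Every integer at distance less than $1$ from a slope of $h$ then belongs to $S_g$. By Lemma \ref{lem:smooth}, $\cP(\beta,S_g)$ is nonempty. This completes the proof of Theorem \ref{thm:support}.\qed

\begin{thebibliography}{99}

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li, D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010), 1579--1627.

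\bibitem{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{BI} P. B\"urgisser, C. Ikenmeyer, \emph{Deciding positivity of Littlewood--Richardson coefficients}, SIAM J. Discrete Math. \textbf{27} (2013), 1639--1681; arXiv:1204.2484.

\bibitem{CLZ} S.-J. Cheng, N. Lam, R. B. Zhang, \emph{Character formula for infinite-dimensional unitarizable modules of the general linear superalgebra}, J. Algebra \textbf{273} (2004), 780--805.

\bibitem{DM} J. A. De Loera, T. B. McAllister, \emph{On the computation of Clebsch--Gordan coefficients and the dilation effect}, Experiment. Math. \textbf{15} (2006), 7--19.

\bibitem{GORY} S. Gao, G. Orelowitz, N. Ressayre, A. Yong, \emph{Newell--Littlewood numbers III: eigencones and GIT-semigroups}, preprint (2021).

\bibitem{Kl} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) \textbf{4} (1998), 419--445.

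\bibitem{KT1} A. Knutson, T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{KT2} A. Knutson, T. Tao, \emph{Honeycombs and sums of Hermitian matrices}, Notices Amer. Math. Soc. \textbf{48} (2001), 175--186.

\bibitem{KTW} A. Knutson, T. Tao, C. Woodward, \emph{The honeycomb model of $GL_n(\C)$ tensor products II: Puzzles determine facets of the Littlewood--Richardson cone}, J. Amer. Math. Soc. \textbf{17} (2004), 19--48.

\bibitem{Ko} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989), 57--86.

\bibitem{Min} J. Min, \emph{Proof of the Newell--Littlewood saturation conjecture}, arXiv:2409.00233; extended abstract in S\'em. Lothar. Combin. \textbf{93B} (2025), Art. 44.

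\bibitem{MN} K. D. Mulmuley, H. Narayanan, \emph{Geometric complexity theory V: On deciding nonvanishing of a generalized Littlewood--Richardson coefficient}, arXiv:0704.0213.

\bibitem{MNS} K. D. Mulmuley, H. Narayanan, M. Sohoni, \emph{Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient}, J. Algebraic Combin. \textbf{36} (2012), 103--110.

\bibitem{PR} I. Pak, C. Robichaux, \emph{Saturation property fails for Schubert coefficients}, arXiv:2601.04182.

\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Se} A. N. Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$}, Math. USSR-Sb. \textbf{51} (1985), 419--427.

\end{thebibliography}

\end{document}
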